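# Mapping of anyons on a thin ring to free fermions and a spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that $N$ anyons on a ring of width $w$, abelian or not, have the spectrum of free fermions coupled to a nearest-neighbour spin chain, to within $o(w)$, provided no exchange channel is bosonic. The coupling is found exactly at every exchange angle. For semions the scattering length is $(\sqrt2-1)\zeta(\tfrac12)\,w$.

---

Li and Bhaduri [1] placed $N$ anyons of statistical parameter $\alpha$ on a unit circle and discarded their radial momenta. After a gauge transformation they obtained, up to a constant, the Sutherland Hamiltonian [2]

$$H_s=-\sum_i\frac{\partial^2}{\partial\phi_i^2}+\frac{\alpha^2}{2}\sum_{i<j}\Big(\sin\frac{\phi_i-\phi_j}{2}\Big)^{-2}.\tag{1}$$

The coupling is not periodic in $\alpha$, and Vathsan [3] found that the outcome depends on the stage at which the radii are frozen. Hansson, Leinaas and Myrheim [4] had argued that two anyons in a narrow channel obey a contact boundary condition instead. On a thin cylinder its parameter was calculated to lowest order about the fermion point [5]. Sen [6] conjectured that a harmonic channel of width $w$ gives the $\delta$-function Bose gas with coupling $f(\alpha)/w$. He posed the problem of finding $f$, and obtained its slope at $\alpha=0$. Rougerie and Yang [7] proved that abelian anyons in a straight channel become impenetrable bosons as $w\to0$, and left open whether the statistics survives at the next order.

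In this letter we find the next order for every level on a ring, for non-abelian as well as abelian anyons. The result, Eq. (6), contains a spin chain built from the braid matrices. Such chains are known for strongly repulsive multicomponent gases [8], and for lattice anyons with an exchange coupling put in by hand [9]. Here the chain comes from the statistics alone. We then calculate its coupling exactly, in Eq. (23), which also determines Sen's function.

Consider $N\ge2$ particles in the annulus $\frac12<r<\frac32$. The walls, where we impose Neumann conditions, serve only to exclude the origin. With $\hbar=2M=1$, abelian anyons are bosons with the Hamiltonian

$$H=\sum_i\Big[(\mathbf p_i+\alpha\mathbf A_i)^2+\frac{(r_i-1)^2}{w^4}\Big],\qquad \mathbf A_i=\sum_{j\ne i}\frac{\hat{\mathbf z}\times(\mathbf r_i-\mathbf r_j)}{|\mathbf r_i-\mathbf r_j|^2}.\tag{2}$$

Label the particles so that $\phi_1<\dots<\phi_N<\phi_{N+1}\equiv\phi_1+2\pi$, and put $r_{N+1}=r_1$. For $i<j$, a smooth branch of the polar angle of $\mathbf r_j-\mathbf r_i$ in this sector is

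$$\vartheta_{ij}=\frac{\phi_i+\phi_j}{2}+\operatorname{arccot}\Big(\frac{r_j-r_i}{r_j+r_i}\cot\frac{\phi_j-\phi_i}{2}\Big),\tag{3}$$

with arccot in $(0,\pi)$. Multiplying the wave function by $\exp(i\alpha\sum_{i<j}\vartheta_{ij})$ removes the vector potential completely. On the circle this is the gauge factor of Ref. [1]. Its radial derivative cancels the radial part of $\mathbf A_i$, whose square gave the potential in Eq. (1).

The statistics now enters only through boundary conditions. Let $\Gamma_j$ be the face $\phi_j=\phi_{j+1}$. Let $\pi_j$ exchange $r_j$ and $r_{j+1}$, and let $\tau$ be the relabelling $(\phi_i,r_i)\mapsto(\phi_{i+1},r_{i+1})$. By Eq. (3), the new wave function obeys

$$F=\sigma_j\,F\circ\pi_j\quad\text{on }\Gamma_j\text{ for }r_j>r_{j+1},\qquad\qquad F\circ\tau=TF,\tag{4}$$

with $\sigma_j=e^{i\pi\alpha}$ and $T=e^{i\pi\alpha(N-1)}$.

For non-abelian anyons, $F$ takes values in a finite-dimensional space $V$, and $\sigma_j$ and $T$ are unitary matrices representing the braid group of the annulus. We use only the relations $T^{-1}\sigma_jT=\sigma_{j+1}$, with $\sigma_{N+1}=\sigma_1$. We write $\sigma_j=e^{i\Theta_j}$ and assume that **no $\sigma_j$ has the eigenvalue 1**. The Hamiltonian is defined by its quadratic form on the $H^1$ functions obeying Eq. (4). This is the usual Friedrichs realization of ideal anyons [10].

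The two-body data enter through one function of the exchange angle. With $d\gamma=\pi^{-1/2}e^{-Y^2}dY$, define

$$\frac{\ell(\theta)}{\sqrt2}=\sup_u\Big\{2\,\mathrm{Re}\!\int u(0,Y)\,d\gamma-\int_0^\infty\! dX\!\int|\nabla u|^2d\gamma\Big\},\tag{5}$$

where $u(0,Y)=e^{i\theta}u(0,-Y)$ for $Y>0$. We shall see that $\ell$ is finite when $e^{i\theta}\neq1$. For the maximizer, $X+u$ is the threshold solution for two anyons in a straight channel, at longitudinal separation $\sqrt2\,wX$. Their scattering length is therefore $-w\ell(\theta)$.

The spin chain

$$\Lambda=\sum_{j=1}^N\ell(\Theta_j)$$

commutes with $T$. Let $v$ run over an orthonormal basis of $V$ with $Tv=e^{2\pi i\delta}v$ and $\Lambda v=\lambda v$. For each $v$, let $k_1<\dots<k_N$ run over $\delta+\frac{N-1}2+\mathbb Z$. Let $E_\perp$ be the energy of the one-particle ground state $g(r)$. We shall prove that the eigenvalues of $H-NE_\perp$, counted with multiplicity, are

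$$\boxed{\ \sum_ik_i^2-\frac{w\lambda}{\pi}\Big[\sum_ik_i^2-\frac1N\Big(\sum_ik_i\Big)^2\Big]+o(w).\ }\tag{6}$$

Precisely, for fixed $N$, $\sigma_j$, $T$ and $n$, the $n$th eigenvalue differs from the $n$th smallest of these numbers by $o(w)$.

We begin with the limit $w\to0$. Put $y_i=(r_i-1)/w$ and divide the wave function by $\prod_ig(r_i)$, which does not affect Eq. (4). If $\nu$ is the probability distribution of $y$ in the state $g$, the form of $H-NE_\perp$ becomes

$$Q[F]=\sum_i\int_\Omega d\phi\int d\nu^N\Big(\frac1{r_i^2}\Big|\frac{\partial F}{\partial\phi_i}\Big|^2+\frac1{w^2}\Big|\frac{\partial F}{\partial y_i}\Big|^2\Big).\tag{7}$$

Here $\Omega$ is the part of the sector where the mean angle lies in $[0,2\pi)$. It covers each configuration $N$ times. Since $T^N$ commutes with every $\sigma_j$, all integrands below are periodic in the mean angle, and only the faces $\Gamma_j$ count as boundary.

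The rescaled radial problem has the form $\int(|f'|^2+y^2|f|^2)(1+wy)\,dy$ on $|y|<1/2w$. Its eigenvalues and eigenfunctions converge to those of the harmonic oscillator. Thus the density of $\nu$ tends to that of $\gamma$ locally uniformly, $\int y^2d\nu$ stays bounded, and the gap tends to 2. In particular $\int y\,d\nu\to0$, so

$$m_w\equiv\int r^{-2}d\nu=1+o(w),\qquad \int(r^{-2}-m_w)^2d\nu=O(w^2).\tag{8}$$

Write $\bar F=\int F\,d\nu^N$ and $F^\perp=F-\bar F$. Let $\|\cdot\|_\partial$ be the $L^2$ norm on the faces. For small $w$,

$$\|F^\perp\|^2\le w^2Q[F],\qquad\|\nabla\bar F\|^2\le(1+o(1))\,Q[F],\qquad\|F\|_\partial^2\le CwQ[F].\tag{9}$$

The first bound follows from the gap, and the second from the Schwarz inequality and $\int r^2d\nu\to1$. For the third, the trace inequality $\|f\|_\partial^2\le C\|f\|(\|f\|+\|\nabla_\phi f\|)$ gives $\|F^\perp\|_\partial^2\le CwQ[F]$. On the half of $\Gamma_j$ where $y_j>y_{j+1}$, Eq. (4) reads $(1-\sigma_j)\bar F=\sigma_jF^\perp\circ\pi_j-F^\perp$. Since $1-\sigma_j$ is invertible, $\bar F$ obeys the same bound.

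Let $H_0=-\sum_i\partial^2/\partial\phi_i^2$ act on $V$-valued functions of the angles that vanish on the faces and satisfy $\psi\circ\tau=T\psi$. By the Bose–Fermi mapping [11], it has the complete set of eigenfunctions $v\det(e^{ik_l\phi_i})$, with eigenvalues $\sum_ik_i^2>0$. Functions in the form domain of $H_0$ satisfy Eq. (4), and for them $Q[\psi]=m_w\|\nabla\psi\|^2$.

Conversely, suppose that $Q[F]$ and $\|F\|$ stay bounded as $w\to0$. By Eq. (9) and compactness, a subsequence converges in norm to some $\psi$ in the form domain of $H_0$, with $\|\nabla\psi\|^2\le\liminf Q[F]$. The min–max principle then shows that the $n$th eigenvalue $E_n(w)$ of $Q$ tends to the $n$th eigenvalue of $H_0$. In particular $\|F\|^2\le CQ[F]$.

We next reduce the first correction to a boundary problem. Let $h=(h_j)$ be square-integrable data on the faces with $h_j\circ\tau=Th_{j+1}$. Define $b_h$, and a function $Z_h$ in the form domain, by

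$$b_h(G)=\sum_j\int_{\Gamma_j}\langle h_j,\bar G\rangle\,dS=Q(Z_h,G)\quad\text{for all }G.$$

By Eq. (9),

$$Q[Z_h]=\sup_G\{2\,\mathrm{Re}\,b_h(G)-Q[G]\}\le Cw\|h\|_\partial^2.\tag{10}$$

Fix an eigenvalue $E$ of $H_0$, with eigenspace $\mathcal E$ of dimension $d$. Take a normalized $\psi\in\mathcal E$, let $h=\partial_n\psi$ be its inward normal derivative, and put $Z=Z_h$. The $y$-average of $r_i^{-2}G$ is $m_w\bar G$ plus the average of $(r_i^{-2}-m_w)G^\perp$. Integrating by parts and using Eqs. (8) and (9), we get

$$Q(\psi,G)=E\langle\psi,G\rangle-b_h(G)+o(w)\,Q[G]^{1/2}.\tag{11}$$

Note that $Z$ is $Q$-orthogonal to every eigenfunction $\psi'$ of $H_0$, because $\psi'$ vanishes on the faces. Apply Eq. (11) to $\psi'$ with $G=Z$. Equations (9) and (10) then give $\langle\psi',Z\rangle=O(w)$. Now $Q[Z/\sqrt w]$ is bounded, so every subsequence of $Z/\sqrt w$ has a norm limit point, and this is orthogonal to all $\psi'$. Hence $\|Z\|=o(\sqrt w)$.

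For $U=\psi+Z$, Eq. (11) becomes

$$Q(U,G)-E\langle U,G\rangle=-E\langle Z,G\rangle+o(w)\,Q[G]^{1/2}.\tag{12}$$

The right side is $o(\sqrt w)\,Q[G]^{1/2}$. The coefficients $U_n$ of $U$ in the eigenbasis of $Q$ therefore satisfy

$$\sum_n\frac{(E_n(w)-E)^2}{E_n(w)}\,|U_n|^2=o(w).$$

Except for the $d$ eigenvalues that tend to $E$, the ratio $|E_n(w)-E|/E_n(w)$ is bounded away from zero. Projecting $U$ on those $d$ eigenvectors thus changes $Q[U]$ and $\|U\|^2$ only by $o(w)$.

Taking $G=Z$ in Eq. (12) gives $Q[Z]=E\langle\psi,Z\rangle+o(w)$. Taking $G=U$ then gives $Q[U]-E\|U\|^2=-Q[Z]+o(w)$. Also $\|U\|\to1$, and all these estimates are uniform over normalized $\psi\in\mathcal E$. By min–max, the $d$ level shifts are, to within $o(w)$, the eigenvalues of the form $\psi\mapsto-Q[Z_{\partial_n\psi}]$ on $\mathcal E$.

This form is evaluated by showing that

$$\lim_{w\to0}\frac{Q[Z_h]}{w}=\frac1{\sqrt2}\sum_j\int_{\Gamma_j}\langle h_j,\ell(\Theta_j)h_j\rangle\,dS.\tag{13}$$

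Since Eq. (10) is uniform in $w$, it suffices to treat smooth $h$ supported away from the edges where faces meet. The supports then have disjoint collars of fixed width. In the collar of $\Gamma_j$ write $\phi=p+wXn_j$, where $p\in\Gamma_j$ and $n_j$ is the inward unit normal, and put $G=wu$. After division by $w$, the functional in Eq. (10) formally tends, at each $p$, to

$$2\,\mathrm{Re}\Big\langle h_j(p),\int u(0,y)\,d\gamma^N\Big\rangle-\int_0^\infty\!dX\!\int\big(|\partial_Xu|^2+|\nabla_yu|^2\big)\,d\gamma^N,\tag{14}$$

with $u(0,y)$ subject to the first condition in Eq. (4). Average $u$ over the directions orthogonal to $Y=(y_j-y_{j+1})/\sqrt2$. This preserves the condition and cannot decrease Eq. (14). Diagonalizing $\sigma_j$ then splits the problem into copies of Eq. (5). The supremum of Eq. (14) is therefore $\langle h_j,\ell(\Theta_j)h_j\rangle/\sqrt2$.

For the upper bound in Eq. (13), take $G=Z_h$ and drop the energy outside the collars and the tangential derivatives. By Eqs. (9) and (10), the rescaled energy and the boundary norm of $u$ are bounded. Along a subsequence, $u$, its $X$ and $y$ derivatives, and its boundary values converge weakly on bounded sets of $(X,y)$. The limit obeys the gluing condition. The linear term converges, since the region $|y|>R$ contributes $O(1/R)$ to it, and the energy is lower semicontinuous. Hence $\limsup Q[Z_h]/w$ is at most the supremum of Eq. (14), integrated over the faces.

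For the lower bound, take a nearly optimal $u_\theta$ in Eq. (5) for each eigenvalue $e^{i\theta}$ of $\sigma_j$. Cut it off smoothly at $X\sim R$ and $|y|\sim R$, symmetrically in the $y_i$. The error vanishes as $R\to\infty$, because the transverse mean of $u_\theta$ is $o(\sqrt X)$ and the remainder is square integrable. In the $j$th collar set

$$G=w\sum_\theta u_\theta\,\Pi_{j\theta}\,h_j(p),$$

where $\Pi_{j\theta}$ are the spectral projections of $\sigma_j$, and set $G=0$ elsewhere. This function satisfies both conditions (4), and its tangential derivatives contribute $O(w^3)$ to $Q$. Inserting it in Eq. (10), and letting first $w\to0$ and then $R\to\infty$, proves Eq. (13).

The face integrals can be done without expanding the determinants. Different values of the total momentum $P=\sum_ik_i$ do not mix in Eq. (13), as integration over the mean angle shows. The region $\Omega$ is the orthogonal product of an interval and a simplex, whose height over each face is $\sqrt2\,\pi$. At fixed $P$, the components of $\chi=\ell(\Theta_j)^{1/2}\psi$ are Dirichlet eigenfunctions of this simplex with eigenvalue $E-P^2/N$. Rellich's identity states that

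$$\int(x-x_0)\cdot n_{\rm out}\,|\partial_n\chi|^2\,dS=2\Big(E-\frac{P^2}N\Big)\int|\chi|^2 ,$$

the first integral being over the boundary of the simplex. As in Ref. [12], choose $x_0$ to be the vertex opposite $\Gamma_j$. Only that face contributes, and

$$\int_{\Gamma_j}\langle\partial_n\psi,\ell(\Theta_j)\,\partial_n\psi\rangle\,dS=\frac{\sqrt2}{\pi}\Big(E-\frac{P^2}N\Big)\langle\psi,\ell(\Theta_j)\psi\rangle.\tag{15}$$

The level shifts are thus the eigenvalues of $-(w/\pi)(E-P^2/N)\Lambda$ on $\mathcal E$. This operator is diagonal on the functions $v\det(e^{ik_l\phi_i})$, which establishes Eq. (6).

It remains to calculate $\ell(\theta)$. It is even and $2\pi$-periodic, and $\ell(\pi)=0$ because $u(0,Y)$ is then odd. Let $0<\theta<\pi$, $t=\tan(\theta/2)$ and $c=\cos\theta$. From here on, $n\ge0$ denotes an even integer and $m\ge1$ an odd one.

On the half-line $Y>0$, the operator $\frac12(-\partial_Y^2+Y^2-1)$ has orthonormal Neumann eigenfunctions $e_n$ and Dirichlet eigenfunctions $e_m$, with eigenvalues $n$ and $m$. Let $A$ and $B$ be the square roots of the Neumann and Dirichlet operators. Thus $Ae_n=\sqrt n\,e_n$ and $Be_m=\sqrt m\,e_m$. The square root is operator monotone, so $0\le A\le B$.

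Expand $e^{-Y^2/2}u$ in normalized Hermite functions. The mode of order $q$ with boundary amplitude $a$ has least energy $\sqrt{2q}\,|a|^2$. The gluing condition says that, on $Y>0$, the odd part of the boundary value is $it$ times the even part. Equation (5) therefore gives

$$\ell(\theta)=\langle e_0,(A+t^2B)^{-1}e_0\rangle,\tag{16}$$

the sum being defined on the form domain of $B$. Since $B\ge1$, $\ell$ is finite, positive and strictly decreasing on $(0,\pi)$.

On this form domain, $S=A+B$ and $B$ define equivalent scalar products. Put $K=S^{-1}(B-A)$. It is self-adjoint for $S$, with $0\le K\le1$. Since $2B=S(1+K)$, it is also self-adjoint for $B$, with the same bounds. Now use

$$(1+c)(A+t^2B)=S(1-cK),\qquad\frac{1+c}{1-cK}=1+\frac{c\,(1+K)}{1-cK}.$$

With $f^0=S^{-1}e_0$, we obtain

$$\ell(\theta)=\langle e_0,f^0\rangle+2c\,\big\langle f^0,B(1-cK)^{-1}f^0\big\rangle.\tag{17}$$

The problem is thus reduced to inverting $S$, which does not depend on $\theta$. We do this with an infinite product, in the manner of the residue calculus for waveguides [13]. Choose signs so that $\beta_n=e_n(0)$ and $\beta_m=\frac12e_m'(0)$ are positive. With $C_n=2^{-n}\binom{n}{n/2}$, Green's formula and the values of the Hermite functions at the origin give

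$$\langle e_n,e_m\rangle=\frac{\beta_n\beta_m}{m-n},\qquad\beta_n^2=\frac{2C_n}{\sqrt\pi},\qquad\beta_m^2=\frac{m\,C_{m-1}}{\sqrt\pi}.\tag{18}$$

Define

$$\Phi(z)=\prod_{q=1}^\infty\Big(1-\frac z{\sqrt q}\Big)^{(-1)^q}.\tag{19}$$

The product converges locally uniformly away from the poles $z=\sqrt m$, by summation by parts. For $s>0$ the sequence $a_q=\log(1+s/\sqrt q)$ is decreasing and convex. Its alternating sum therefore lies between $a_1/2$ and $a_1-a_2/2$. It follows that $\Phi(-s)$ is bounded above and below by constant multiples of $(1+s)^{-1/2}$.

A partial product ending at an odd $q$ has interlacing zeros and poles and vanishes at infinity. It is thus a sum $\sum_mR_m/(\sqrt m-z)$ with $R_m>0$ and $\sum_mR_m/\sqrt m=1$. The part of the last sum with $\sqrt m\ge s$ is at most twice the value of the partial product at $z=-s$. Since $\Phi(-s)\to0$, no weight escapes in the limit, and

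$$\Phi(z)=\sum_m\frac{R_m}{\sqrt m-z},\qquad R_m=\frac{C_{m-1}}{\pi\sqrt m\;\Phi(-\sqrt m)}.\tag{20}$$

The residues are read off from Euler's product, which gives

$$\Phi(z)\Phi(-z)=\frac{\Gamma(\frac12-\frac12z^2)}{\sqrt\pi\;\Gamma(1-\frac12z^2)}.$$

Put $\mu_m=R_m/\Phi(-\sqrt m)$. Then $R_m=O(m^{-3/4})$, $\mu_m=O(m^{-1/2})$, and $\beta_m^2=\sqrt\pi\,m^{3/2}R_m^2/\mu_m$.

We claim that, for $s>0$,

$$f^0=\sum_m\frac{R_m}{\beta_0\beta_m}\,e_m,\qquad S^{-1}\sum_n\frac{\beta_ne_n}{\sqrt n+s}=\sum_m\frac{R_m\sqrt m}{\beta_m(\sqrt m+s)\,s\,\Phi(-s)}\,e_m.\tag{21}$$

Both right sides have finite $B$-norm, because $\sum_m\mu_m/m<\infty$. It suffices to test the two equations against finite combinations of the $e_n$ that vanish at $Y=0$. These are dense in the domain of $B$, which consists of the functions in the domain of $A$ that vanish there. By Eq. (18), for $f=\sum_mf_me_m$ the coefficient of $e_n$ in such a test of $Sf$ is

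$$\beta_n\sum_m\frac{\beta_mf_m}{\sqrt m-\sqrt n}.$$

The sums converge absolutely, since $\beta_mf_m=O(m^{-3/4})$. For the first vector in Eq. (21) this coefficient is $\beta_n\Phi(\sqrt n)/\beta_0=\delta_{n0}$. For the second, Eq. (20) gives

$$\sum_m\frac{R_m\sqrt m}{(\sqrt m+s)(\sqrt m-z)}=\frac{z\Phi(z)+s\Phi(-s)}{z+s}.$$

As $z\Phi(z)$ vanishes at every $z=\sqrt n$, the coefficient is $\beta_n/(\sqrt n+s)$. This proves Eq. (21).

Equation (18) also shows that $(B-A)e_m=\beta_m\sum_n\beta_ne_n/(\sqrt n+\sqrt m)$. Hence Eq. (21) with $s=\sqrt m$ gives $Ke_m$. In the $B$-orthonormal basis $m^{-1/4}e_m$ we find that $f^0=\xi/\sqrt2$, where

$$\xi_m=\sqrt{\frac{\mu_m}{m}},\qquad K_{mm'}=\frac{\sqrt{\mu_m\mu_{m'}}}{\sqrt m+\sqrt{m'}},\qquad\mu_m=\frac{C_{m-1}}{\pi\sqrt m}\prod_{q=1}^\infty\Big(1+\sqrt{\frac mq}\Big)^{-2(-1)^q}.\tag{22}$$

Finally,

$$\langle e_0,f^0\rangle=\sum_m\frac{R_m}{m}=\Phi'(0)=\sum_{q\ge1}\frac{(-1)^{q+1}}{\sqrt q}=(1-\sqrt2)\,\zeta(\tfrac12).$$

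Substituting in Eq. (17) and expanding $(1-cK)^{-1}$, we arrive at

$$\boxed{\ \ell(\theta)=(1-\sqrt2)\,\zeta(\tfrac12)+\sum_{p=1}^\infty\cos^p\theta\sum_{m_1,\dots,m_p\ {\rm odd}}\frac{\mu_{m_1}\cdots\mu_{m_p}}{\sqrt{m_1m_p}\,\prod_{i=1}^{p-1}(\sqrt{m_i}+\sqrt{m_{i+1}})}\ }\tag{23}$$

for all $0<|\theta|<\pi$. The coefficient of $\cos^p\theta$ is $\xi\cdot K^{p-1}\xi$. These coefficients are positive and nonincreasing, so the series converges geometrically.

For abelian anyons, $\delta=\alpha(N-1)/2$ and $\lambda=N\ell(\pi\alpha)$. The ground state energy, measured from $NE_\perp$, is then

$$E_0=\frac{N(N^2-1)}{12}\Big[1-\frac{Nw}{\pi}\,\ell(\pi\alpha)\Big]+N\min_{q\in\mathbb Z}\Big(q+\frac{\alpha(N-1)}2\Big)^2+o(w).\tag{24}$$

Unlike the ground state energy of Eq. (1), this has period 2 in $\alpha$. The flux $\alpha(N-1)/2$ found in Ref. [1] survives the confinement, while the inverse square potential does not.

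The $\delta$-function gas with coupling $f/w$ has scattering length $-2w/f$, so Sen's function is

$$f(\alpha)=\frac{2}{\ell(\pi\alpha)}.$$

For semions the series in Eq. (23) drops out. The scattering length is $(\sqrt2-1)\zeta(\frac12)\,w\approx-0.605\,w$, and $f(\frac12)=2/[(1-\sqrt2)\zeta(\frac12)]$. The constant $\zeta(\frac12)$ is the one that governs Olshanii's confinement-induced resonance for atoms [14].

For non-abelian anyons, suppose that a neighbouring pair has two fusion channels. Let the exchange angle be $\theta_0$ on the range of a projection $\Pi_j$, and $\theta_1$ on its complement. By Eq. (6), each free fermion level is split, apart from a constant, by the Hamiltonian

$$J\sum_{j=1}^N\Pi_j,\qquad J=\frac w\pi\Big(E-\frac{P^2}N\Big)\big[\ell(\theta_1)-\ell(\theta_0)\big],\tag{25}$$

restricted to the corresponding eigenspace of $T$. Since $\ell$ decreases with $|\theta|$, the channel closer to bosons is favoured. Fibonacci anyons have $\theta_0=-4\pi/5$ in the vacuum channel and $\theta_1=3\pi/5$. Thus $J>0$, and Eq. (25) is the integrable golden chain [15] with the ferromagnetic sign. Ising anyons have $\theta_0=-\pi/8$ and $\theta_1=3\pi/8$, so $J<0$, and Eq. (25) is the critical Ising chain. In both cases Eq. (23) fixes the coupling with no free parameter.

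The error in Eq. (6) has been controlled at fixed $N$ and fixed statistics. We make no claim of uniformity as $N\to\infty$, or as an exchange angle approaches zero.
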